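# Suppressing Coherent Gauge Drift for Optimally Long Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent errors drive quantum simulations of gauge theories out of the physical subspace. A random gauge transformation after each time step slows the growth of the unphysical amplitude from $\epsilon n$ to $\epsilon\sqrt n$, where $\epsilon$ is the error per step. We give a correlated choice of transformations, with the same gate cost, for which the local unphysical amplitude is at most $O(\epsilon)+\epsilon\sqrt n\,e^{-c\ln^2(1/\eta)}$. Here $\eta$ is the local strength of one step. The bound covers non-Abelian groups, includes all orders in the error, and is independent of the volume. We also prove a converse: every sequence of gauge transformations is defeated by some static local Hamiltonian within $e^{O(\ln^2(1/\eta))}$ steps. The longest protection that gauge transformations can guarantee is therefore $e^{\Theta(\ln^2(1/\eta))}$ steps.

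## 1. Introduction

Most encodings of a lattice gauge theory on a quantum computer contain many more states than the theory does. Ideal time evolution avoids the extra states, but a systematic gate error feeds amplitude into them at every step. Lamm, Lawrence and Yamauchi [1] proposed following each Trotter step with a random gauge transformation. They argued that a drift of size $\epsilon$ per step then accumulates as $\epsilon\sqrt n$ rather than $\epsilon n$.

In this paper we determine how far this resource can go. We construct a sequence that cancels all gauge-violating terms below order $K$ in $e^{O(K)}$ steps, on a lattice of any size. If $\eta$ is the local strength of a step, the violation then stays at $O(\epsilon)$ for $e^{c\ln^2(1/\eta)}$ steps. At regularly spaced readout times it is smaller than any power of $\eta$ throughout a run of polynomial length. We then show that this lifetime is optimal up to the constant $c$.

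Later work on protection by gauge transformations gives polynomial suppression. Tran et al. [2] proved bounds for random and cyclic symmetry transformations in terms of global operator norms. Kasper et al. [3] used periodic group averaging to restore non-Abelian invariance at leading Magnus order, and Fu et al. [4] use pulses to postpone violations to a fixed higher order. For protection by terms linear in the Gauss operators [5], the known guarantees deteriorate with the volume [6]. Energy penalties give nearly exponential lifetimes [7,8], and repeated projection also suppresses drift [9], but both require operations other than gauge transformations.

The closest precedent for our construction is due to Agarwal and Martin [10], who optimally truncate a concatenated sequence [11]. For $n_s$ commuting or anticommuting generators they obtain a lifetime of the form $\exp[c\ln^2(1/\eta)/n_s]$, divided by the system size. Gauss's law has generators at every site, so that exponent vanishes at large volume. Marvian, Brun and Lidar [12] observed that locality makes the pulse count independent of volume at any fixed order. Kim and Marvian [13] reach high order with few, unevenly spaced pulses, but only for terms linear in the error.

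We also borrow the cancellation of moments by Walsh functions [14], the use of linear codes in decoupling [15], and the randomization of a deterministic cycle [16]. The new ingredients are a volume-independent step that doubles the cancellation order for any gauge group, and the converse. Earlier limits on decoupling [13,17] concern a single qubit and do not detect the many-body obstruction found here.

## 2. Method

Consider a finite hypercubic lattice in $d$ dimensions, with a finite or compact Lie gauge group $G$. Links and sites carry fixed finite-dimensional spaces. The site spaces may include matter fields and gauge-neutral spectators, such as a local environment. A gauge transformation is $\phi(g)=\prod_x\phi_x(g_x)$. We write $O^g=\phi(g)^\dagger O\phi(g)$, and $\bar O$ for the Haar average of $O^g$. The projector onto states obeying Gauss's law at $x$ is $P_x=\int dg\,\phi_x(g)$, and $Q_x=1-P_x$.

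An operator is *supported on* a set of sites $Z$ if it acts only on those sites and on links with both ends in $Z$. It then commutes with $\phi_x$ for $x\notin Z$. Gauge transformations do not enlarge supports.

One noisy time step is a unitary $W$, generated over $0\le s\le1$ by
$$H(s)=\sum_Z\big[h_Z(s)+V_Z(s)\big].$$
Each $Z$ is connected and has at most $r$ sites, where we take $r\ge 2d+2$. The $h_Z$ are gauge invariant, and the drift terms obey $\bar V_Z=0$. For all $x$ and $s$ we assume
$$\sum_{Z\ni x}\big(\|h_Z\|+\|V_Z\|\big)\le\eta,\qquad \sum_{Z\ni x}\|V_Z\|\le\epsilon\le\eta. \tag{1}$$
A Trotter step of length $\delta$ followed by a local drift operator has this form, with $\eta=O(\delta+\epsilon)$. As in [1], the same $W$ occurs at every step, and the gauge transformations are exact.

A *schedule* is a sequence $g_0,g_1,\dots$ of gauge transformations. From a physical state $\Psi_0$ it produces
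$$\Psi_n=W^{g_{n-1}}\cdots W^{g_0}\Psi_0 .$$
Adjacent transformations merge, so one is performed per step. We measure the drift by $\Delta_n=\max_x\|Q_x\Psi_n\|$. For a random schedule we use $\Delta_n^{\rm rms}=\max_x(\mathbb E\|Q_x\Psi_n\|^2)^{1/2}$.

Fix elements $\hat g_0,\dots,\hat g_{q-1}$ of $G$, with $q\geq2$, such that averaging over conjugation by the $\phi_x(\hat g_i)$ equals the Haar average at $x$. For finite $G$, take all its elements. For connected $G$, such a list exists by the Seymour–Zaslavsky theorem [18]: on a path-connected space with a probability measure of full support, any finite set of continuous integrable functions has an exact equal-weight quadrature rule. For disconnected $G$, multiply the list for the identity component by coset representatives.

**Theorem 1.** *There are constants $c,C,\eta_0>0$, depending only on $d,r,q$, with the following property. For $\eta\le\eta_0$ there is a schedule of period $T\le\eta^{-1/2}$ such that, for every step obeying (1), every physical $\Psi_0$ and every $n$,*
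$$\Delta_n\le C\epsilon+\epsilon\, n\,e^{-c\ln^2(1/\eta)}. \tag{2}$$
*If each period is also conjugated by an independent Haar-random gauge transformation, then*
$$\Delta_n^{\rm rms}\le C\epsilon+\epsilon\sqrt n\,e^{-c\ln^2(1/\eta)}. \tag{3}$$
*In both bounds the term $C\epsilon$ is absent when $T$ divides $n$.*

The idea is visible for $G=\mathbb Z_2$. An error that creates charges on a set of sites $S$ acquires a sign $\prod_{x\in S}s_x(j)$ at step $j$. Choose $s_x(j)=(-1)^{a_x\cdot\mathbf j}$, where $\mathbf j$ lists the $\ell$ binary digits of $j$ and $a_x$ is a binary word. At transition frequency $\omega$, the first-order amplitude is proportional to
$$\sum_{j<2^\ell}(-1)^{a\cdot\mathbf j}e^{i\omega j}=\prod_{p<\ell}\big(1+(-1)^{a_p}e^{i2^p\omega}\big),\qquad a=\sum_{x\in S}a_x .$$
Each nonzero entry of $a$ contributes a factor of $\omega$, which is of order $\eta$. Independent random signs give no such factor. We therefore want every local sum of the words $a_x$ to have many nonzero entries, as in an error-correcting code.

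For a general group, we first construct these words. We claim there is an integer $b=b(d,r,q)$ such that, for every $K\ge1$ and $\ell=bK$, one can choose $a_x\in\mathbb Z_q^\ell$ with the following property:

> $(\ast)$ If the coefficients $m_x\in\mathbb Z_q$ are not all zero, and vanish outside some connected set of at most $2rK$ sites, then $\sum_xm_xa_x$ has at least $K$ nonzero entries.

This is a Gilbert–Varshamov argument. Order the sites and choose the words one at a time. At site $x$ we must satisfy the patterns $m$ whose last nonzero coefficient is $m_x$. The connected set for such a pattern is covered by a walk from $x$ that lists $4rK$ sites, so there are at most $(2dq)^{4rK}$ patterns.

For uniformly random $a_x$, the entries of $\sum_ym_ya_y$ are independent, and each vanishes with probability at most $1/2$. If $\nu$ counts the nonzero entries, then
$$\Pr(\nu<K)\le2^K\,\mathbb E\,2^{-\nu}\le2^K(3/4)^\ell .$$
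A valid $a_x$ thus exists once $2(2dq)^{4r}(3/4)^b<1$. This proves the claim.

Set $\Lambda=q^b$ and $M=\Lambda^K$. For $0\le j<M$, with base-$q$ digits $\mathbf j$, define
$$g_x(j)=\hat g_{\,a_x\cdot\mathbf j \bmod q}. \tag{4}$$
If $O$ is supported on a connected set $X$ of at most $2rK$ sites, then
$$\sum_{j<M}j^p\big(O^{g(j)}-\bar O\big)=0,\qquad 0\le p<K. \tag{5}$$
To see this, regard $O^g$ as a function of the labels of the elements $\hat g$ used on $X$, and Fourier expand it on $\mathbb Z_q^X$. The labels need not respect the group law, so $G$ may be non-Abelian. The zero mode is $\bar O$. Any other mode $m$ depends on $j$ through $\xi^{a\cdot\mathbf j}$, where $\xi=e^{2\pi i/q}$ and $a=\sum_x m_xa_x$. Its generating polynomial is
$$\sum_{j<M}\xi^{a\cdot\mathbf j}y^j=\prod_{i<\ell}\ \sum_{e=0}^{q-1}\big(\xi^{a_i}y^{q^i}\big)^e .$$
By $(\ast)$, at least $K$ factors vanish at $y=1$. Applying $(y\,d/dy)^p$ there gives (5).

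Next we concatenate. Let $B_0=W$, and let
$$B_{k+1}=B_k^{g(M-1)}\cdots B_k^{g(1)}B_k^{g(0)}, \tag{6}$$
using the sequence (4) for $K=2^k$. The block $B_k$ consists of $T_k=\Lambda^{2^k-1}$ steps, each of the form $W^g$.

Each level doubles the cancellation order. Precisely, if $H$ is replaced by $zH$, the Taylor coefficients of $B_k(z)$ of order below $2^k$ are gauge invariant. This is trivial for $k=0$. Assume it for $K=2^k$, and write the formal Magnus series as
$$\log B_k(z)=A+R+O(z^{2K}).$$
Here $A$ contains orders $1$ through $K-1$, and $R$ contains orders $K$ through $2K-1$. By the hypothesis, $A$ is gauge invariant.

The order-$p$ Magnus term is a combination of nested commutators of $p$ local terms. Such a commutator vanishes unless their supports form a connected set. Hence $R$ is a sum of operators to which (5) applies.

Terms containing two factors of $R$ are $O(z^{2K})$. Expanding (6) to first order in $R$ therefore gives
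$$B_{k+1}=e^{MA}\Big[1+\sum_{j<M}\int_0^1\!ds\;e^{-(j+s)\,{\rm ad}A}\,R^{g(j)}\Big]+O(z^{2K}).$$
Because $A=O(z)$ and $R=O(z^K)$, only powers of $j$ below $K$ contribute. By (5), we may replace every $R^{g(j)}$ with $\bar R$. The resulting expression is gauge invariant, which completes the induction.

We now turn this cancellation into a bound that does not involve the volume. Expand $B_k^\dagger P_xB_k$ in time-ordered nested commutators. Orders $1$ through $K-1$ vanish, by what was just shown. At order $p$:

- The time integrals give $T_k^p/p!$.
- The innermost commutator involves only drift terms, and contributes at most $2r\epsilon$.
- The $i$th commutator acts on operators supported on at most $ir$ sites, and contributes at most $2ir\eta$.

The order-$p$ term thus has norm at most $(\epsilon/\eta)(2r\eta T_k)^p$. When $2r\eta T_k\le1/2$, summing over $p\ge K$ gives
$$e_k\equiv\max_x\|[P_x,B_k]\|\le4r\epsilon\,T_k\,(2r\eta T_k)^{K-1}.$$
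Take $\eta$ small enough that $2r\Lambda^2\eta^{1/4}\le1$. Every level with $T_k\le\eta^{-1/2}$ then satisfies
$$\Lambda^{K}e_k\le4r\Lambda\epsilon\,(2r\Lambda^2\eta T_k)^{K-1}\le4r\Lambda\epsilon\,\eta^{(K-1)/4}. \tag{7}$$

Let $k_*$ be the highest such level, and let the schedule repeat $B=B_{k_*}$. Since $T_{k_*+1}>\eta^{-1/2}$, we have $2^{k_*}>\ln(1/\eta)/(4\ln\Lambda)$. For any $c<1/(16\ln\Lambda)$ and small $\eta$, Eq. (7) gives
$$e_{k_*}\le\epsilon\, e^{-c\ln^2(1/\eta)} .$$

A block $B_k$, or any gauge conjugate of it, increases $\|Q_x\Psi\|$ by at most $e_k$. The complete periods therefore contribute at most $ne_{k_*}$. An incomplete period consists of fewer than $\Lambda^{2^k}$ blocks of each level $k<k_*$. By (7), these contribute at most $8r\Lambda\epsilon$ in total. This proves (2).

In the randomized version, the averaged density matrix $\varrho$ at the end of each period commutes with all gauge transformations. Thus $\varrho=P_x\varrho P_x+Q_x\varrho Q_x$, and one more period gives
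$${\rm tr}\,(Q_xB\varrho B^\dagger)\le e_{k_*}^2+{\rm tr}\,(Q_x\varrho).$$
Summing over periods, taking the square root and adding the incomplete period proves (3). ∎

## 3. Performance

The schedule uses one gauge transformation per step, as in [1], and needs no ancillas or measurements. It requires no knowledge of $H$ beyond $r$ and $\eta$. It is specified by $O(\ln(1/\eta))$ digits per site, which the greedy search above finds in classical time $\eta^{-O(1)}$ per site.

Suppose that $\epsilon$ and $\eta$ are proportional to the step size $\delta$, and that the physical time $n\delta$ is fixed. Independent random transformations leave a drift $O(\delta^{1/2})$, and a first-order cycle leaves $O(\delta)$. Reading out at the end of a period, Theorem 1 leaves $\delta^{\Omega(\ln(1/\delta))}$.

Could a better schedule make the protection last exponentially long? It could not.

**Theorem 2.** *Let $G$ be nontrivial, fix $\alpha\ge3$, and set $\epsilon=\eta^\alpha$. There are site spaces depending only on $G$, and a constant $C'$, with the following property. For every small $\eta$, there are a lattice, a physical initial state, and a family of $\eta^{-O(1)}$ time-independent Hamiltonians obeying (1), such that under any schedule some member of the family has*
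$$\Delta_n\ge\tfrac12\quad\text{for some}\quad n\le e^{C'\ln^2(1/\eta)}.$$

The reason is a count. A window of $\tau$ steps cannot keep $2^K$ different processes mutually orthogonal once $2^K\gg K\tau$. Two of them then combine into a resonance of order $2K=O(\ln\tau)$. We build a model in which any such resonance causes decay.

Let $L=\lceil8/\eta\rceil$, $\tau=L^2$, $\lambda=\eta/4$ and $N=\lceil\ln^2(1/\eta)\rceil$. Let $K=O(\ln(1/\eta))$ be the least integer with $2^K\ge2D$, where $D=(K+1)(\tau+1)$. Fix a nontrivial irreducible representation $\rho$ and a unit vector $\chi$ in it.

The links remain in the trivial representation throughout. Number the sites along one long line of the lattice by integers. Each site has:

- matter registers $\mathbb C|0\rangle\oplus\rho$ and $\mathbb C|0\rangle\oplus\bar\rho$, with creation operators $X=|\chi\rangle\langle0|$ and $X'=|\bar\chi\rangle\langle0|$;
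- a neutral register that is either empty or holds a token of type $\uparrow$, $\downarrow$ or $f$;
- a neutral qubit with raising operator $\sigma^+$.

Write $|{\uparrow},j\rangle$ for a token of type $\uparrow$ on site $2j$, and likewise for the other types. For distinct $u,v\in\{0,1\}^K$, set
$$
\begin{aligned}
H={}&\kappa\sum_{j=1}^K\Big(|{\uparrow},j\rangle\langle{\uparrow},j{-}1|\,X_{2j+u_j}+|{\downarrow},j{-}1\rangle\langle{\downarrow},j|\,X'_{2j+v_j}\Big)\\
&+\mu\sum_{j=1}^K|f,j\rangle\langle{\uparrow},j|\,\sigma^+_{2j}+\mu\,|{\downarrow},K\rangle\langle{\uparrow},K|\,\sigma^+_{2K}\\
&+\lambda\sum_y\sigma^+_y\sigma^-_{y+1}+{\rm h.c.}
\end{aligned} \tag{8}
$$
The family consists of all such $u,v$ and all $\kappa=\kappa_l=l\epsilon/(2N)$ with $1\le l\le N$. A common value $\mu\ll\eta$ is fixed below. Only the $\kappa$ terms violate gauge symmetry. Each covers four sites, and each site meets at most two of them, so (1) holds.

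The initial state has the token $|{\uparrow},0\rangle$ and no other excitations. The state stays in the sum of three sectors.

- The $\uparrow$ sector is a ladder $\mathcal L=\bigoplus_{j=0}^K\rho^{\otimes j}$, where $j$ is the token position. No qubit is excited. Call this part of the state $\psi=\bigoplus_j\psi_j$.
- The $f$ sector consists of the rungs $j\ge1$ of $\mathcal L$, with one excited qubit. It violates Gauss's law at site $2+u_1$.
- The $\downarrow$ sector is $\rho^{\otimes K}\otimes\mathcal L'$, where $\mathcal L'=\bigoplus_{j=0}^K\bar\rho^{\otimes(K-j)}$, with one excited qubit. It violates Gauss's law at site $2j+u_j$ whenever $u_j\ne v_j$.

It follows that
$$\Delta_n^2\ge\tfrac12\big(1-\|\psi(n)\|^2\big). \tag{9}$$
The only effect of the schedule is to replace $\chi$ at site $y$ by the unit vector $\chi_y(t)=\rho(g_{\lfloor t\rfloor,y})^\dagger\chi$, and $\bar\chi$ by its conjugate. Let $R_u(t)$ and $S_v(t)$ be the propagators generated on $\mathcal L$ and $\mathcal L'$ by the $\kappa$ terms alone.

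*Every window contains a resonance.* Take any time window of length $\tau$, and shift it to $[0,\tau]$. Let $w$ be the $L$-fold convolution of the uniform density on $[0,L]$, and write $\langle F\rangle_w=\int wF\,dt$.

The density $w$ is log-concave and at most $1/L$. The set where $w\ge1/(2\tau)$ is therefore an interval, of mass at least $1/2$ and length at least $L/2$. It contains a whole time step $I$. Let $\chi_y^I$ be the value of $\chi_y$ on $I$, and put $\theta_y(t)=\langle\chi^I_y|\chi_y(t)\rangle$. For each string $u$, define
$$F^u_0=1,\qquad i\dot F^u_j=\theta_{2j+u_j}F^u_{j-1},\qquad\langle F_j^u\rangle_w=0\quad(1\le j\le K). \tag{10}$$
By induction, $|F_j^u|\le\tau^j$.

The function $F^u_K$ is a polynomial of degree at most $K$ on each of at most $\tau+1$ steps. All $2^K$ of these functions thus lie in one space of dimension at most $D$. On $I$, the leading coefficient has modulus $1/K!$. A monic polynomial of degree $K$ has $L^2$ norm on a unit interval at least that of the monic Legendre polynomial, $K!^2/[(2K)!\sqrt{2K+1}]$. Hence
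$$\langle|F^u_K|^2\rangle_w\ge\frac1{2\tau\,(2K+1)!^2}.$$

Now apply Welch's argument [19]. The Gram matrix of the normalized functions has trace $2^K$ and rank at most $D$. Its squared entries sum to at least $4^K/D$, and the diagonal supplies at most half of that amount. Some pair $u\ne v$ therefore has
$$\big|\langle F^u_K\,\overline{F^v_K}\rangle_w\big|\ge\gamma_0\equiv\frac1{2\tau\,(2K+1)!^2\sqrt{2D}} . \tag{11}$$

We transfer this overlap to exact solutions of the two ladders. Allow complex $\kappa$ with $|\kappa|\le\kappa_*=1/(16\tau)$. The ladder generators have norm at most $2|\kappa|$, so the propagators from the start of the window stay within $1/7$ of the identity. Define
$$\zeta(t)=R_u(t)\,\langle R_u\rangle_w^{-1}|{\uparrow},0\rangle .$$
This is the solution on $\mathcal L$ whose window average is $|{\uparrow},0\rangle$. Let $\beta(t)$ be the solution on $\mathcal L'$ with initial data
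$$\beta_j(0)=\kappa^jF^v_j(0)\bigotimes_{i>j}\overline{\chi^I_{2i+v_i}} .$$
Both solutions are analytic in $\kappa$ and have norm at most 2.

Each power of $\kappa$ in the equations of motion moves the token by one rung. By induction on the order, the $\kappa^j$ coefficient of either solution lies on rungs at most $j$, and its rung-$j$ part is driven only from rung $j-1$. For $\zeta$, projecting that part on $\bigotimes_{i\le j}\chi^I_{2i+u_i}$ gives exactly (10). For $\beta$ we obtain (10) with $v$ in place of $u$, because $\langle\overline{\chi_y(t)}|\overline{\chi_y^I}\rangle=\theta_y(t)$. With $E=\bigotimes_{i\le K}\chi^I_{2i+u_i}$, this gives
$$\langle E|\zeta_K\rangle=\kappa^KF^u_K+O(\kappa^{K+1}),\qquad\beta_K=\kappa^KF^v_K+O(\kappa^{K+1}).$$
Consequently
$$\Gamma(\kappa)\equiv\Big\langle\langle E|\zeta_K(\kappa)\rangle\;\overline{\beta_K(\bar\kappa)}\Big\rangle_w=\kappa^{2K}\Phi(\kappa),$$
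where $\Phi$ is analytic and $|\Phi(0)|\ge\gamma_0$. The maximum principle gives $|\Phi|\le4\kappa_*^{-2K}$.

Set $\kappa_0=0$. Cauchy's estimate for $\Phi^{(N)}$ on $[0,\epsilon/2]$ bounds the $N$th finite difference:
$$\Big|\sum_{l=0}^N(-1)^l\binom Nl\Phi(\kappa_l)\Big|\le4\kappa_*^{-2K}(\epsilon/\kappa_*)^N .$$
Since $\epsilon/\kappa_*=O(\eta)$, the right side is $e^{-\Omega(\ln^3(1/\eta))}$, which is below $\gamma_0/2$ for small $\eta$. Some $l\ge1$ therefore satisfies
$$|\Gamma(\kappa_l)|\ge\gamma\equiv2^{-N-1}\gamma_0\Big(\frac\epsilon{2N}\Big)^{2K}=e^{-O(\ln^2(1/\eta))}. \tag{12}$$

The number $\gamma$ depends on neither the schedule nor the window. We now fix
$$\mu=\gamma/\tau^2,\qquad n_*=\big\lceil\tau+4^{K+1}N\mu^{-4}\big\rceil=e^{O(\ln^2(1/\eta))}.$$

*Some window has almost no emission.* Return to the original time coordinate. For any member of the family, define on $[0,n_*]$
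$$Y(t)=\psi_1(t)\oplus\cdots\oplus\psi_K(t)\oplus\big[\psi_K(t)\otimes S_v(t)^\dagger|{\downarrow},K\rangle\big],$$
and set $Y=0$ at other times. Note that $\|Y\|^2\le2$. By Duhamel's formula, the total probability in the $f$ and $\downarrow$ sectors at time $n_*$ is, for an infinite line of qubits,
$$\mu^2\!\int\! dt\,dt'\,\langle Y(t')|Y(t)\rangle\,J(t-t'),\qquad J(t)=\int_{-2\lambda}^{2\lambda}\frac{e^{i\omega t}\,d\omega}{\pi\sqrt{4\lambda^2-\omega^2}} .$$
Here $J$ is the return amplitude of a single qubit excitation. The formula is exact, since $Y$ is built from the exact state.

The return amplitudes of a finite line converge to $J$ uniformly for $|t|\le n_*$ as the line is lengthened in both directions. Choose the line long enough that using $J$ changes the probability by at most 1. The required length does not depend on the schedule. The spectral density above is at least $1/(2\pi)$, so
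$$\int_{-2\lambda}^{2\lambda}\frac{d\omega}{2\pi}\,\|\hat Y(\omega)\|^2\le\frac2{\mu^2}.$$

Let $y(s)=\int w(t-s)Y(t)\,dt$. We have $|\hat w|\le1$ everywhere, and $|\hat w(\omega)|\le(2/L|\omega|)^L\le2^{-L}$ for $|\omega|\ge2\lambda$. Parseval's identity gives, for small $\eta$,
$$\int ds\,\|y(s)\|^2\le2\mu^{-2}+2n_*4^{-L}\le3\mu^{-2}.$$
Thus $\|y(s)\|>\mu$ only on a set of measure at most $3\mu^{-4}$. The family has fewer than $4^KN$ members. By the choice of $n_*$, there is one $s\in[0,n_*-\tau]$ for which
$$\|y(s)\|\le\mu\quad\text{for every member of the family.} \tag{13}$$

*In that window, the resonant member has already decayed.* Shift $s$ to zero and choose the member that satisfies (12). The $\mu$ terms have norm at most $2\mu$ on the three sectors, so within the window
$$\psi(t)=R_u(t)\psi(0)+O(\mu\tau).$$
The first $K$ components of (13) say that $\langle\psi\rangle_w=\psi_*|{\uparrow},0\rangle+O(\mu)$ for some scalar $\psi_*$. Inverting $\langle R_u\rangle_w$ gives
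$$\psi(t)=\psi_*\,\zeta(t)+O(\mu\tau).$$

Contracting the last component of (13) with $E$ and with the solution $\beta$ gives
$$\big|\big\langle\langle E|\psi_K\rangle\,\overline{\beta_K}\big\rangle_w\big|\le2\mu .$$
The last two equations and (12) imply $|\psi_*|\gamma=O(\mu\tau)$, with an absolute implied constant. Since $\mu=\gamma/\tau^2$, we find $\|\psi(t)\|=O(1/\tau)$ throughout the window. At any integer time in the window, (9) gives $\Delta_n\ge1/2$. ∎

The theorem applies to each realization of a random schedule. Any random schedule therefore fails on some fixed member of the family with probability at least $\eta^{O(1)}$.

## 4. Discussion

Take $\epsilon=\eta^\alpha$ for any fixed $\alpha\ge1$. Increasing $\epsilon$ only enlarges the class (1), so both theorems apply. Together they show that the largest number of steps for which a schedule can guarantee $\Delta_n<1/2$, over all lattices and all Hamiltonians in that class, is
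$$e^{\Theta(\ln^2(1/\eta))}.$$

Reference [1] motivated gauge transformations as a substitute for an energy penalty. Theorem 2 limits that analogy, since no schedule guarantees the nearly exponential lifetimes associated with penalties [7,8]. The limit also covers the digital form of linear gauge protection [5], whatever its coefficients, because each of its protection layers is a gauge transformation.

Gauge-invariant errors remain, including those that the drift generates at second order. The effect of the drift on observables is still controlled. Let $O$ be a local gauge-invariant observable, and let $O(t)$ be its Heisenberg evolution from time $n$ back to $t$ under the $h_Z$ alone. The drift changes its expectation value by $i\int dt\sum_Z\langle[V_Z(t),O(t)]\rangle$, with $V_Z$ conjugated by the schedule. Each commutator averages to zero under gauge transformations on $Z$, so its expectation value is at most $2r\max_x\|Q_x\Psi(t)\|$ times its norm. While the violation is $O(\epsilon)$, the Lieb–Robinson estimate [20], $\sum_Z\|[V_Z,O(t)]\|=O(\epsilon(1+\eta n)^d)$, bounds the change by $O(\epsilon^2n(1+\eta n)^d)$.

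These results are asymptotic. The constant $\Lambda$ obtained from the counting argument is very large, and practical step sizes would call for short codes tailored to the lattice. The analysis does not cover Markovian decoherence or errors that depend on the gauge transformation applied. Finally, the converse is a worst-case statement whose model uses matter and neutral spectators. A particular pure gauge theory might be protected for longer.
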